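\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\bf\LARGE Stable Heterotic Cosmic Strings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct a three-family compactification of the $E_8\times E_8$ theory in which wrapped M5 branes give cosmic strings that bound no domain wall and cannot break. Each string is a brane and an antibrane on two small divisors, protected by a $\Z_3$ Aharonov-Bohm charge. We also show that supersymmetry obstructs the earlier proposal of a single brane on a divisor. The tension of the new strings can lie below the pulsar timing bound $G_N\mu\lesssim10^{-10}$. At strong coupling it scales as the sixth power of the unification scale, and at weak coupling it can be arbitrarily small. If the universe passes through the orbifold point after inflation, the strings form by the Kibble mechanism. Moduli stabilization is not addressed.
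\end{abstract}

\section{Introduction}

Pulsar timing limits the tension of a network of stable Nambu-Goto strings to
\begin{equation}
G_N\mu\lesssim10^{-10},
\label{bound}
\end{equation}
within a factor of a few that depends on the loop distribution \cite{NG,EPTA}. The fundamental heterotic string misses this by about seven orders of magnitude. It also bounds an axion domain wall, which makes it collapse \cite{W85}.

Becker, Becker and Krause \cite{BBK} proposed a remedy in heterotic M-theory. They wrap an M5 brane on a divisor of the Calabi-Yau and place it on the hidden boundary. A $U(1)$ on that boundary is to absorb the axion, while warping and a small divisor bring the tension down to the bound of the time, $2\times10^{-7}$. Breaking on monopoles is argued to be slow. No compactification with these properties was exhibited.

Polchinski \cite{Pol} emphasized that a string is absolutely stable if it has an Aharonov-Bohm phase with a particle neutral under all massless gauge fields. He found such strings in the $SO(32)$ theory, but they are too heavy. He left open the $E_8\times E_8$ strings around which internal axions wind. Buchbinder \cite{Buch} suggested that bound states of membranes, five-branes and solitons could be of Aharonov-Bohm type, and that a small four-cycle in a region without $G$-flux gives a light string. He found, however, that moduli stabilization can conflict with Aharonov-Bohm strings, and expected generic strings to be only metastable. We know of no explicit heterotic vacuum with a five-brane string that is light, free of walls and absolutely stable.

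We give one here. After showing why the string of \cite{BBK} keeps its axion, we construct an anomaly-free supersymmetric vacuum with three chiral families of $SU(3)^3\subset E_6$. We determine exactly which strings on its exceptional divisors are stable, and show that they can satisfy (\ref{bound}).

The results on stability are topological and exact. The tension is computed to leading order at strong coupling, and bounded independently at weak coupling. Production is conditional on two assumptions stated in Section 5. We do not break supersymmetry, fix the neutral moduli or break $SU(3)^3$ further, so the size of the divisors is a parameter, as it is in \cite{BBK}.

\section{Cosmic String Candidates from Wrapped M5 Branes}

\subsection{Which Four-Cycles Qualify}

Consider heterotic M-theory on $X\times\mathbf{S}^1/\Z_2$, with $X$ a Calabi-Yau threefold and $E_8$ bundles $\cV_1,\cV_2$ on the boundaries. Let $\Lambda$ be the $E_8\times E_8$ root lattice. Let $T_0$ be a maximal torus of the commutant of the structure group, and $\Lambda_0\subset\Lambda$ its lattice of magnetic charges. Each $\lambda\in\Lambda_0$ defines a character of the centralizer of $T_0$, which contains the structure group. It therefore defines a line bundle $\cL_\lambda$ on $X$, and we get a homomorphism
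\begin{equation}
c:\Lambda_0\to H^2(X,\Z),\qquad c(\lambda)=c_1(\cL_\lambda).
\end{equation}
We use the same letter for its real linear extension.

The internal axions form a class $a\in H^2(X,\R)$, defined modulo $2\pi$ times integral classes. The Chern-Simons term in the three-form field strength makes their gauge invariant gradient $da-c(A)$, where $A$ is the four-dimensional gauge field of $T_0$ \cite{BHW}. Take a string made of M5 branes on a four-cycle with Poincar\'e dual $\Sigma\in H^2(X,\Z)$. The Bianchi identity reduces to
\begin{equation}
d\big(da-c(A)\big)=2\pi\,\Sigma\,\delta_2-c(F),
\end{equation}
with $\delta_2$ supported on the string. Integrate this over the transverse plane, and call the total magnetic flux $2\pi\lambda$. The long-range axion field can be absent only if
\begin{equation}
\Sigma=c(\lambda)\ \text{ in }H^2(X,\R),\qquad\lambda\in\Lambda_0\otimes\R.
\label{local}
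\end{equation}

Next surround a monopole of charge $\lambda\in\Lambda_0$ by a sphere, and let $\eta$ generate $H^2(\mathbf{S}^2,\Z)$. The monopole changes the instanton class on $\mathbf{S}^2\times X$ by $-\eta\,c(\lambda)$. Strings crossing the sphere add the five-brane class $\eta\,\Sigma$. The Bianchi identity requires the two to cancel, so a string can end on a monopole precisely when $\Sigma\in c(\Lambda_0)$. The cycles we want are thus the nonzero elements of
\begin{equation}
\mathrm{Tors}\big(H^2(X,\Z)/c(\Lambda_0)\big).
\end{equation}
This is the heterotic form of the known relation between St\"uckelberg couplings and discrete gauge symmetries \cite{Pol,BS,BISU}.

Now let $\lambda$ belong to the $E_8$ of one boundary, and let $J$ be the K\"ahler form on that boundary. The Hermitian Yang-Mills equation gives
\begin{equation}
\int_X J\wedge J\wedge c(\lambda)=0.
\label{slope}
\end{equation}
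For an effective divisor, $\int_X J\wedge J\wedge\Sigma$ is twice its volume and so is positive. This contradicts (\ref{local}). \emph{In a supersymmetric background, no $U(1)$ of the hidden boundary can remove the axion field of an M5 brane on an effective divisor.} The $U(1)$ of \cite{BBK} does absorb an axion, but the brane always sources another combination as well. This agrees with the general expectation that strings without walls are not BPS \cite{CMP}.

We therefore need a class of degree zero, such as the difference of two divisors of equal volume. We also want $G$ to vanish in real cohomology. The branes can then be wrapped without attached membranes \cite{Buch}, and the interval has no critical length.

\subsection{The Calabi-Yau}

Let $\omega=e^{2\pi i/3}$, $z_0=1/(1-\omega)$ and $T^6=(\C/\Z[\omega])^3$. The maps
\begin{equation}
\theta(z)=\omega z,\qquad
\sigma(z)=(z_1+z_0,\ \omega z_2+z_0,\ \omega^2z_3+z_0)
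\end{equation}
generate an action of $\Z_3\times\Z_3$ on $T^6$. Each element $\theta^m\sigma^{\pm1}$ acts on one coordinate by a nonzero translation, so it has no fixed point. The fixed points of $\theta$ are $z_0k$ with $k\in\Z_3^3$, and $\sigma$ sends $k$ to $k+(1,1,1)$. The quotient therefore has nine $\C^3/\Z_3$ singularities, labelled by
\begin{equation}
r=(i,j)=(k_1-k_3,\ k_2-k_3)\in\Z_3^2.
\end{equation}
We take $X$ to be its resolution. It is a free quotient of the $Z$-manifold, of a known type \cite{SW,OS}, with $h^{1,1}=12$ and $h^{2,1}=0$. The exceptional divisors $D_r\simeq\PP^2$ are disjoint and have normal bundle $\mathcal{O}(-3)$. If $C_r$ is a line in $D_r$, then
\begin{equation}
D_r^3=9,\qquad D_r\cdot C_r=-3,\qquad c_2(X)\cdot D_r=-6.
\label{int}
\end{equation}

Let $X^\circ$ be the complement of the $D_r$. Its fundamental group is the space group $\Gamma$ generated by $\theta$, $\sigma$ and the lattice translations $t_u$. On $\C^3$ we have
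\begin{equation}
\theta t_u\theta^{-1}=t_{\omega u},\qquad
\theta\sigma=t_{-(1,1,1)}\sigma\theta,\qquad
\sigma^3=t_{(1-\omega^2,0,0)} .
\end{equation}
Hence the abelianization of $\Gamma$ is $\Z_3^4$, generated by $\theta$, $\sigma$ and translations labelled by $r\in\Z_3^2$. A small loop around $D_r$ has class $\theta+t_r$.

\subsection{The Gauge Bundle}

Let $w_k$, $k\in\Z_3$, be the weights of the $\mathbf3$ of $SU(3)$. They obey $w_k\cdot w_l=\delta_{kl}-\frac13$ and all represent $1\in A_2^*/A_2=\Z_3$. The $E_8$ lattice consists of the vectors in $(A_2^*)^4$ whose class lies in the code spanned by $(1,1,1,0)$ and $(0,1,-1,1)$ \cite{CS}. Number the four slots $0,1,2,3$. A root either lies in one slot or has nonzero class in exactly three. The roots supported in slots $0,1,2$ form $E_6$.

Write $w_k^{(s)}$ for $w_k$ in slot $s$ of the visible $E_8$, and $\hat w_k^{(s)}$ for the hidden one. We choose
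\begin{equation}
V_{ij}=w_j^{(3)}+\hat w_i^{(j)},\qquad
W=w_0^{(0)}+\tfrac13\big(\hat w_0^{(3)}-\hat w_1^{(3)}\big).
\label{V}
\end{equation}
Then $3V_r$ and $3W$ lie in $\Lambda$, and
\begin{equation}
V_{ij}\cdot V_{i'j'}=\delta_{ii'}\delta_{jj'}+\tfrac23\delta_{jj'}-\tfrac13,
\qquad V_r\cdot W=0,\qquad W^2=\tfrac89.
\label{gram}
\end{equation}
The Gram matrix of the $V_r$ has eigenvalue $1$ six times, $3$ twice and $0$ once. So their only linear relation is
\begin{equation}
\sum_rV_r=0.
\label{rel}
\end{equation}

Modulo $\Lambda$, $V_{ij}$ is independent of $i$. It is an affine function of $j$ because $(1,1,1,0)$ is a codeword. There is therefore a homomorphism $h:\Gamma\to\frac13\Lambda/\Lambda$ with $h(\theta+t_r)=V_r$ and $h(\sigma)=W$. For $\lambda\in\Lambda$, take the flat line bundle on $X^\circ$ with holonomy $e^{2\pi i\lambda\cdot h}$. It has a unique holomorphic extension $\cL_\lambda$ to $X$ whose connection has residue $-\lambda\cdot V_r$ along $D_r$ \cite{Del}. This is additive in $\lambda$ and defines an abelian $E_8\times E_8$ bundle, with $\Lambda_0=\Lambda$ and
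\begin{equation}
c(\lambda)=\sum_r(\lambda\cdot V_r)\,D_r .
\label{flux}
\end{equation}
Equation (\ref{flux}) holds modulo torsion, and exactly when $\lambda\cdot h$ is integral. Near each $D_r$ the bundle is model BI of \cite{GN}. What matters for us is how the nine local models are oriented relative to each other.

\paragraph{Supersymmetry.}
Condition (\ref{slope}) reads $\sum_r\mathrm{vol}(D_r)V_r=0$. By (\ref{rel}) it holds exactly when all nine volumes are equal. Their common value is $t^2/2$, where $t$ is the area of $C_r$. The parameter $t$ is free and can be small at fixed volume of $X$.

\paragraph{Anomaly cancellation.}
The visible and hidden parts of $V_r$ each have norm $\frac23$, and $TX$ is flat on $X^\circ$. With (\ref{int}) this gives, in real cohomology,
\begin{equation}
c_2(\cV_1)=c_2(\cV_2)=-\tfrac13\sum_rD_r^2=\tfrac12c_2(X).
\label{sym}
\end{equation}
So $G$ vanishes in real cohomology, and the vacuum is symmetric in the sense of \cite{LO}.

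We must also check that the integral class $\Delta=c_2(\cV_1)+c_2(\cV_2)-c_2(X)$ has no torsion part. On $X^\circ$ every class involved is a polynomial in the Chern classes of the four basic characters of $\Gamma$, which have order three. Call those dual to $\theta$ and $\sigma$ respectively $x$ and $y$. By (\ref{gram}), all products $3V_r\cdot3V_s$ and $3V_r\cdot3W$ are divisible by $3$, while $\frac12(3W)^2=4$. The gauge bundles thus contribute $-y^2$. The tangent bundle has Chern roots $x,\,x+y,\,x-y$, so $c_2(X)=3x^2-y^2=-y^2$ as well. Hence $\Delta$ vanishes on $X^\circ$. By the Gysin sequence, $\Delta=\sum_rm_rC_r$ for some integers $m_r$. Then (\ref{sym}) gives $-3m_r=\Delta\cdot D_r=0$, so $\Delta=0$. No space-filling five-branes are needed.

\paragraph{Spectrum.}
The $V_r$ span visible slot $3$ and hidden slots $0,1,2$, so these eight Cartan gauge bosons are massive. The roots orthogonal to all $V_r$ form a visible $E_6$ and a hidden $SU(3)$. The Wilson line $W$ breaks these to
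\begin{equation}
SU(3)^3\times U(1)^2 .
\label{group}
\end{equation}
A root in the visible $(\mathbf{27},\mathbf3)$ has $m=\lambda\cdot V_r\in\{\frac23,-\frac13\}$. Each $D_r$ contributes $\frac96m^3-\frac6{12}m=\frac19$ to the index of $\cL_\lambda$. Each of the three weights of the $\mathbf3$ thus gives one net $\mathbf{27}$, and there are three families.

\subsection{The Candidates}

Wrap M5 branes on $\Sigma=\sum_rn_rD_r$, with negative $n_r$ meaning antibranes, and put $N_j=\sum_in_{ij}$. Condition (\ref{local}) becomes $n_r=\lambda\cdot V_r$. By (\ref{rel}) it can be solved if and only if $\sum_rn_r=0$. A solution is
\begin{equation}
\lambda_n=\tfrac13\sum_jN_j\,w_j^{(3)}+\sum_{i,j}n_{ij}\,\hat w_i^{(j)}.
\label{lam}
\end{equation}
The factor $\frac13$ will make the strings stable. Our basic candidate is
\begin{equation}
\Sigma=D_{01}-D_{00},\qquad\lambda_n^2=\tfrac{14}9 .
\label{basic}
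\end{equation}

\section{Cosmic String Tensions}

\subsection{Strongly Coupled Case}

Define $\ell$ by $4\pi\kappa_{11}^2=\ell^9$, so that the Planck length of \cite{BBK} is $l_{11}=\ell/2\pi$. The brane tensions are $\tau_{M2}=2\pi/\ell^3$ and $\tau_{M5}=2\pi/\ell^6$. Because of (\ref{sym}), the five-dimensional background is a flat interval \cite{LO}. Its length $L$ and the volume $V_X$ determine the four-dimensional couplings \cite{W96,SvW},
\begin{equation}
\alpha_{GUT}=\frac{\ell^6}{V_X},\qquad
\frac1{16\pi G_N}=\frac{2\pi V_XL}{\ell^9}.
\label{couplings}
\end{equation}
We trade $t$ for the action $S=\tau_{M2}\,tL$ of an open membrane on $C_r$. Membrane instantons are negligible when $S\gg1$. The Nambu-Goto actions of the two branes in (\ref{basic}) give
\begin{equation}
\mu=2\,\tau_{M5}\,\frac{t^2}2=\frac{S^2}{2\pi L^2}.
\label{muL}
\end{equation}
A light string with $S\gg1$ thus needs a long interval. This is why it matters that there is no critical length. Eliminating $L$ with (\ref{couplings}), we find
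\begin{equation}
G_N\mu=\frac{512\pi^3G_N^3}{\alpha_{GUT}^3V_X}\,S^2 .
\end{equation}

To express this through a physical mass, give the three tori equal area $(9V_X)^{1/3}$, neglecting the small blow-ups. The gauge bosons of $E_6/SU(3)^3$ are $\theta$-invariant functions on $T^6$ with $\sigma$-eigenvalue $\omega^{\pm1}$. They cannot be constant, and the lowest nonconstant modes on the first torus supply these eigenvalues. Their mass is therefore given by $M_X^2=8\pi^2/\big(\sqrt3\,(9V_X)^{1/3}\big)$. With $\alpha_{GUT}=1/25$,
\begin{equation}
G_N\mu=\frac{27\sqrt3}{\pi^3}\Big(\frac{G_NM_X^2}{\alpha_{GUT}}\Big)^3S^2
\simeq7\times10^{-15}\,S^2\Big(\frac{M_X}{10^{16}\,\text{GeV}}\Big)^6 .
\label{strong}
\end{equation}
For $M_X=10^{16}$\,GeV and $S=50$ we get $L^{-1}\simeq2.6\times10^{12}$\,GeV and $G_N\mu\simeq2\times10^{-11}$. For $M_X=2\times10^{16}$\,GeV the bound (\ref{bound}) requires $S\lesssim14$.

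In the first example $t\simeq0.2\,l_{11}^2$, so we should say why the formula applies. Each constituent is a BPS string of the five-dimensional bulk theory, which has eight supercharges. Its bulk tension is fixed by the cubic prepotential and remains exact as $\PP^2$ shrinks \cite{Wph,MS}. The boundaries, and the gauge flux that binds the pair, correct (\ref{muL}). Their scale is set by the squared axion decay constant, of order $S/L^2$. This indicates a relative correction of order $1/S$, up to a logarithm. We have only estimated this correction, and so we now give a bound in a regime where the estimate is not needed.

\subsection{Weakly Coupled Case}

At weak coupling the divisors can be blown down. The result is the orbifold $\C^3/\Gamma$ with gauge embedding $h$. Level matching is the same computation modulo $3$ that gave $\Delta=0$ on $X^\circ$. The roots having integral product with $W$ and all $V_r$ are those lying in a single slot other than hidden slot $3$. So the group (\ref{group}) is enhanced by
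\begin{equation}
K=SU(3)_F\times SU(3)_0\times SU(3)_1\times SU(3)_2 ,
\end{equation}
where $SU(3)_F$ is visible slot $3$ and $SU(3)_j$ is hidden slot $j$.

Sectors twisted by freely acting elements are massive at generic radii. At the point $r=(i,j)$, massless states have momentum in $\Lambda+V_r$ of norm at most $\frac43$. These momenta are exactly the nine vectors $w_k^{(3)}+\hat w_l^{(j)}$. They form one bifundamental $\Phi_r$ of $SU(3)_F\times SU(3)_j$, without oscillators.

Untwisted matter comes from roots $P$ with $P\cdot V_r\equiv\frac13$ for all $r$. These give the three families and the hidden roots
\begin{equation}
P=-(V_{l_00}+V_{l_11}+V_{l_22}),\qquad l_0,l_1,l_2\in\Z_3 .
\label{untw}
\end{equation}
The latter have $P\cdot W=0$, so the $\sigma$ projection keeps only the copy belonging to the first complex plane. No massless field is charged under $U(1)^2$. Hence there is no Fayet-Iliopoulos term to force large expectation values.

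Let $\phi_r$ be the component of $\Phi_r$ of weight $V_r$. It is the blow-up mode of $D_r$, and its phase is the axion of $D_r$ \cite{GN}. The string on $\sum n_rD_r$ thus becomes a vortex around which $\phi_r$ winds $n_r$ times. Our vacuum is
\begin{equation}
|\phi_r|=v\ \text{ for all }r,\qquad\text{all other charged fields zero}.
\label{vac}
\end{equation}
The Cartan $D$-terms vanish by (\ref{rel}). The others vanish because each $\Phi_r$ has a single nonzero entry.

For the $F$-terms we may work on the cover $T^6/\Z_3$, where $\sigma$-invariant states have the same tree amplitudes. The first torus carries no Wilson line, so its usual $R$-charge rule applies \cite{FINQ}: a superpotential term must have total charge $1$ modulo $3$. Each twisted field has charge $\frac13$ and untwisted matter from the first plane has charge $1$. The K\"ahler moduli are neutral. An $F$-term could only come from a product of $\phi_r$ with at most one other charged field $Y$. Let $N$ be the number of twisted fields in the product.
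\begin{itemize}
\item If there is no $Y$, gauge invariance and (\ref{rel}) force $N\equiv0$ modulo $9$. The $R$-charge is $0$ modulo $3$.
\item If $Y$ is twisted, its weight is $V_{lj}+w_k^{(3)}-w_j^{(3)}$. Now
\begin{equation}
w_k^{(3)}-w_j^{(3)}=\tfrac13\sum_i(V_{ik}-V_{ij}),
\end{equation}
and by (\ref{rel}) this is an integer combination of the $V_r$ only for $k=j$. So $Y$ has weight $V_{lj}$, and again $N\equiv0$ modulo $9$.
\item If $Y$ is untwisted, it must be an $SU(3)^3$ singlet and so of type (\ref{untw}). Then $N\equiv3$ modulo $9$, and the $R$-charge is $2$ modulo $3$.
\end{itemize}
All three cases are forbidden. So (\ref{vac}) is flat to all orders in the fields in string perturbation theory, and $v$ can be arbitrarily small.

For $v$ well below the string and compactification scales, the relevant energy density is
\begin{equation}
\sum_r|D\phi_r|^2+\frac{B^2}{2g^2}+\frac{g^2}2\Big(\sum_rV_r|\phi_r|^2\Big)^2 ,
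\end{equation}
with $B$ the Cartan magnetic field. Use polar coordinates $\rho,\vartheta$, put $f=\min(\rho/R,1)$, and take as a trial configuration for (\ref{basic})
\begin{equation}
\phi_{01}=vfe^{i\vartheta},\qquad\phi_{00}=vfe^{-i\vartheta},\qquad A=\lambda_nf^2d\vartheta .
\end{equation}
The other seven $\phi_r$ are neutral under $\lambda_n$ and stay equal to $v$. Using $(V_{00}+V_{01})^2=2$ and $\lambda_n^2=\frac{14}9$, the three terms integrate to
\begin{equation}
\frac{8\pi}3v^2+\frac{28\pi}{9g^2R^2}+\frac\pi3g^2v^4R^2 .
\end{equation}
Minimizing over $R$ gives
\begin{equation}
\mu\le2\pi\Big(\frac43+\sqrt{\frac{28}{27}}\Big)v^2<15\,v^2,
\qquad
G_N\mu<10^{-10}\Big(\frac v{3\times10^{13}\,\text{GeV}}\Big)^2 .
\label{weak}
\end{equation}
The tension can therefore be made arbitrarily small at fixed $G_N$, gauge coupling and compactification scale.

As long as the direction is exactly flat, a vortex can lower its energy by spreading \cite{PRTT}. Once soft terms of mass $m$ fix $v$, it has a finite width and a nonzero tension \cite{CMMW}. They change (\ref{weak}) only at relative order $m^2/g^2v^2$.

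\section{Stability}

\subsection{Classical Stability}

Take any $n$ with $\sum_rn_r=0$. Far from the string the fields are
\begin{equation}
a=\vartheta\sum_rn_rD_r,\qquad A=\lambda_n\,d\vartheta ,
\label{far}
\end{equation}
so $da-c(A)=0$. It remains to check the universal axion. It does not wind, because $\int_{D_r}G=0$ and no membranes end on the five-branes. Its gauge variation is proportional to $\int_Xc(\lambda)\wedge\big(c_2(\cV_b)-\frac12c_2(X)\big)$ for $\lambda$ on boundary $b$ \cite{BHW}, and this vanishes by (\ref{sym}).

Thus (\ref{far}) is locally a gauge transform of the vacuum. Every gauge invariant potential, whatever its origin, is constant around the string. No domain wall can end on it.

\subsection{Quantum Stability}

Consider the massive gauge boson with root
\begin{equation}
p=w_1^{(3)}-w_2^{(3)} .
\end{equation}
It is a singlet of the massless gauge group (\ref{group}). Carried around the string, it acquires the phase
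\begin{equation}
e^{2\pi i\,p\cdot\lambda_n}=\omega^{\,q},\qquad q=N_1-N_2\ \text{ mod }3 .
\label{AB}
\end{equation}
This phase can be measured at any distance, and no flux of a massless gauge field can imitate it. No local process can therefore remove a segment of a string with $q\neq0$ \cite{AW,Pol}. This excludes breaking on monopoles, on the boundaries, or through M2 and M5 instantons. The core may rearrange itself, for example by dissolving in a boundary, but a string of charge $q$ remains. The argument is the same at weak and strong coupling. Unlike that of \cite{BBK}, it puts no condition on rational curves in the divisors.

Conversely, suppose $q=0$. Since $\sum_jN_j=0$, all three $N_j$ agree modulo $3$. The hidden part of (\ref{lam}) is then a lattice vector. The visible part lies in $A_2^*$, and can be completed to a lattice vector by components in slots $0,1,2$, which are orthogonal to the $V_r$. Adding a multiple of the visible root $w_0^{(0)}+w_0^{(1)}+w_0^{(2)}$ makes the product with $W$ integral. We obtain $\lambda\in\Lambda$ with $\lambda\cdot h$ integral and $c(\lambda)=\sum n_rD_r$ exactly. Such a string can end on a monopole.

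This completes the classification. \emph{The string on $\sum_rn_rD_r$ has no long-range axion field if and only if $\sum_rn_r=0$. It is then absolutely stable if and only if $N_1\not\equiv N_2$ modulo $3$.} The candidate (\ref{basic}) has $q=1$. Three such strings can meet at a junction, but one cannot end.

The conclusion survives any further dynamics that leaves the discrete gauge symmetry $e^{2\pi i\lambda_n}$ unbroken. In \cite{Buch} the moduli shift under an anomalous $U(1)$, so their superpotentials need charged condensates. Here the dilaton and the three bulk K\"ahler moduli are neutral, and the blow-up modes are invariant under the discrete symmetry. That source of conflict is absent.

The symmetry does act on the families, through $SU(3)_F$, so visible Higgs fields might break it. A variant of the bundle avoids this. With $\hat\rho_k=\hat w_k-\hat w_{k+1}$, replace $V_{ij}$ by
\begin{equation}
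V'_{ij}=w_j^{(3)}+\tfrac13\big(\hat\rho_i^{(0)}+\hat\rho_{i+j}^{(1)}+\hat\rho_{j-i}^{(2)}\big).
\end{equation}
This is affine modulo $\Lambda$, since $\sum_k\hat\rho_k=0$. Two distinct points agree in exactly one of the four forms $j,\,i,\,i+j,\,j-i$, and $\hat\rho_k\cdot\hat\rho_l=3\delta_{kl}-1$. So (\ref{gram}) holds again, and Sections 2.3 and 3.1 go through unchanged.

The string on $D_{10}-D_{00}$ now has flux $\lambda=V'_{10}-V'_{00}$, which lies entirely in the hidden $E_8$. Its classes in slots $0,1,2$ are $(1,1,-1)$. The hidden root $\hat w_0^{(0)}+\hat w_0^{(1)}+\hat w_0^{(2)}$ is a singlet of (\ref{group}), and its product with $\lambda$ is $\frac23$ modulo $1$. This string is therefore also absolutely stable. No condensate of visible $E_8$ fields can break the symmetry that protects it. In the last two sections we return to the bundle (\ref{V}).

\subsection{Relation to Other Types of Cosmic Strings}

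In the $SO(32)$ examples of \cite{Pol} the core contains a fundamental string, which ties the tension to the string scale. Our strings carry no fundamental string charge, and their scale is set by a blow-up mode.

At small $v$ they are $\Z_N$ vortices of the kind familiar from grand unified theories \cite{KLS}. Vortices of four-dimensional string vacua are themselves an old subject \cite{CMMQ}. A vortex that is stable in the low-energy theory may, however, break on a heavier monopole. Equation (\ref{AB}) excludes this in the full theory, and identifies the conserved charge as a five-brane charge.

\section{End of Inflation}

The inflationary model used in \cite{BBK} relies on bulk five-branes and a warped interval, and we do not adopt it. We work at weak coupling and make two assumptions.
\begin{enumerate}
\item At some time after inflation the twisted fields are held at $\Phi_r=0$.
\item Soft terms later drive them to a vacuum of the form (\ref{vac}).
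\end{enumerate}
This is the usual history of a flat direction through a point of enhanced symmetry, where gauge interactions give a positive thermal mass \cite{LS}. We have not derived it from a model of inflation or of supersymmetry breaking.

The defects that form depend on the vacuum manifold. Before any potential for the phases is generated, (\ref{vac}) and its gauge transforms make up
\begin{equation}
\cM=\big\{\Phi_{ij}=v\,(ue_j)\otimes(U_je_i)\ :\ u,U_0,U_1,U_2\in U(3)\big\},
\end{equation}
where $e_k$ is the standard basis of $\C^3$. A phase can be moved from the $j$th column of $u$ to $U_j$, so $\cM=U(3)^4/U(1)^3$. In particular $\cM$ is connected. The generators of $\pi_1(U(1)^3)$ map to
\begin{equation}
(1,-3,0,0),\quad(1,0,-3,0),\quad(1,0,0,-3)
\end{equation}
in $\pi_1(U(3)^4)=\Z^4$. These are independent, so the homotopy sequence gives
\begin{equation}
\pi_2(\cM)=0,\qquad
\pi_1(\cM)=\frac{\Z^3}{\langle(3,-3,0),(0,3,-3)\rangle}\simeq\Z\oplus\Z_3^2 .
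\label{pi}
\end{equation}
The loop on which $\phi_r$ winds $n_r$ times has class $(N_0,N_1,N_2)$.

Orbifolds have many discrete symmetries, and one of them might map $\cM$ to a disconnected copy and so force domain walls. This does not happen. The twisted fields form the representation $\bigoplus_j\mathbf3_F\otimes\mathbf3_j\otimes\C^3$, with $\C^3$ labelled by $i$. Any unitary or antiunitary symmetry of these fields normalizes the action of $K$. It preserves $SU(3)_F$, which is the only factor acting on every summand. By Schur's lemma it is then a product of a gauge transformation, a permutation of $j$, unitary rotations of $i$ at fixed $j$, and possibly complex conjugation. Each of these maps $\cM$ to itself.

\section{Production}

Under the two assumptions above, causally separate regions choose independent points of $\cM$. By Kibble's argument \cite{Kib}, a network of strings labelled by $\pi_1(\cM)$ forms. By (\ref{pi}) the map
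\begin{equation}
\pi_1(\cM)\to\Z\oplus\Z_3,\qquad
(N_0,N_1,N_2)\mapsto\Big(\sum_jN_j,\ N_1-N_2\Big)
\end{equation}
is well defined and onto. The network therefore includes strings of charge $(0,\pm1)$, which are the stable five-brane strings of Section 4. Since $\cM$ is connected and $\pi_2(\cM)=0$, the transition itself makes no topological walls or monopoles.

This replaces the pair creation proposed in \cite{BBK} by an ordinary phase transition. The transition is controlled by the soft mass, so the temperature need never reach $\sqrt\mu$ or the compactification scale. For global axion strings, production through a five-dimensional gauge transition has recently been proposed in \cite{PV,CM}. Our transition is four-dimensional and also yields strings with no long-range field.

Global strings with $\sum_jN_j\ne0$ form as well. They couple to the one gauge invariant phase on $\cM$, that of $\prod_r\phi_r$, and acquire walls when it gets a potential. Their fate, and with it the final density of the network, depends on that potential, which we have not computed. The strings of charge $(0,\pm1)$ do not wind this phase. Whatever its potential, they bound no wall and cannot break.

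\end{document}
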